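\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Hur}{\mathcal{H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A Direct Approach to Parabolic Multiplicity in Complex Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a primitive $n$-th root of unity, and let $F$ be either the
map $\omega z\e^{-z}$ or a unicritical polynomial of degree $d\geq 2$ fixing
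$0$ with multiplier $\omega$. Then $F^{\circ n}(z)=z+cz^{n+1}+\bigO(z^{n+2})$
with $c\neq 0$. This follows from Fatou's theory, and Buff, Huguin and Vivas
recently gave an arithmetic proof. We give a shorter one, in which a
congruence for $c$ is read directly from the iterates of $F$. The modulus is
$n-1$ for the exponential map and $(\omega-d)^2$ for the polynomial. The
argument needs no linearization, no primitive prime divisor and no computer
calculation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $n\geq 1$ is an integer and $\omega\in\C$ is a root of
unity of order exactly $n$. If $F(z)=\omega z+\bigO(z^2)$ is a power series,
then
\begin{equation}\label{eq:c}
F^{\circ n}(z)=z+cz^{n+1}+\bigO(z^{n+2})
\end{equation}
for some $c\in\C$ (see \S\ref{sec:mult}). One says that $F$ has parabolic
multiplicity $1$ at $0$ when $c\neq 0$. We are concerned with the following
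result.

\begin{theo}\label{theo:main}
The parabolic multiplicity at $0$ is equal to $1$ for each of the maps
\begin{itemize}
\item $F(z)=\omega z\e^{-z}$;
\item $F(z)=\dfrac{\omega}{d^2}\bigl(1-(1-dz)^d\bigr)$, where $d\geq 2$ is an
integer.
\end{itemize}
In particular, taking $d=2$, this holds for $F(z)=\omega z(1-z)$.
\end{theo}

The traditional proof is due to Fatou. One constructs attracting petals at
$0$ and shows that each cycle of petals captures a singular orbit (see
\cite[\S10]{m}). For rational maps, Epstein \cite{e} gave another analytic
proof, based on quadratic differentials. An arithmetic argument for $d=2$ was
proposed by Yoccoz \cite{y}. Buff, Huguin and Vivas \cite{bhv} point out an
unjustified step in it, and give an arithmetic proof of the whole of
Theorem~\ref{theo:main}; they credit the method in the exponential case to
Broer, Sim\'o and Tatjer \cite[Proposition B.1]{bst}.

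The proof in \cite{bhv} relates $c$ to a coefficient of the linearizing series
of a map with variable multiplier $\lambda$, whose denominators are cleared by
means of Gaussian polynomials. Our observation is that the iterates of $F$ are
easier to handle than this series. They have no small divisors, and in both
families a few lines of computation with them produce a congruence for $c$.

For the exponential map, the congruence is the following.

\begin{prop}\label{prop:exp}
Assume $F(z)=\omega z\e^{-z}$ and set $b:=-(n-1)!\,c$. Then $b\in\Z[\omega]$.
If $n\leq 2$, then $b=1$. If $n\geq 3$, then
\[(1-\omega)^{n-1}\,b\equiv 1\pmod{n-1}\quad\text{in }\Z[\omega].\]
\end{prop}

Taking norms, we recover \cite[Proposition 1.4]{bhv}.

\begin{coro}\label{cor:beta}
Let $\beta_n$ be the product of the numbers $b$ associated to all the
primitive $n$-th roots of unity. Then $\beta_n$ is a nonzero integer and
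$\beta_1=\beta_2=1$. For $n\geq 3$,
\begin{itemize}
\item $p^{n-1}\beta_n\equiv 1\pmod{n-1}$ when $n$ is a power of a prime $p$;
\item $\beta_n\equiv 1\pmod{n-1}$ otherwise.
\end{itemize}
\end{coro}

For the polynomial, we borrow from \cite{bhv} the idea of expanding to first
order at the multiplier $\lambda=d$, for which the map is conjugate to
$w\mapsto w^d$. Applied to the $n$-th iterate, this idea gives a congruence
which is valid for all $d$ and $n$, and involves no choice of a prime.

\begin{prop}\label{prop:poly}
Assume $F(z)=\frac{\omega}{d^2}\bigl(1-(1-dz)^d\bigr)$ with $d\geq 2$, and set
$t:=\frac{\omega}{d}-1$. Then
\[(n+1)!\,c\equiv nt\pmod{t^2}\quad\text{in }\Z[\omega,1/d].\]
\end{prop}

If $c$ were zero, $t$ would therefore divide $n$, and so would the value
$\Phi_n(d)$ of the $n$-th cyclotomic polynomial. This is only possible for
$d=2$ and $n\in\{1,6\}$, and these two cases are settled by inspection. Thus
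Theorem~\ref{theo:main} is proved from scratch, apart from the irreducibility
of $\Phi_n$.

The $p$-adic estimate of \cite[Proposition 1.5]{bhv} is not needed on the way,
but it follows at once from Proposition~\ref{prop:poly}.

\begin{coro}\label{cor:padic}
Let $d\geq 2$ and let $p$ be a prime such that $d$ has order $n$ in
$(\Z/p\Z)^\times$. Exactly one root $\xi\in\Q_p$ of $\Phi_n$ satisfies
$|\xi-d|_p<1$. The polynomial $F(z)=\frac{\xi}{d^2}\bigl(1-(1-dz)^d\bigr)$
satisfies \eqref{eq:c} with
\[|c|_p=\frac{|d^n-1|_p}{|n+1|_p}\geq |d^n-1|_p>0.\]
\end{coro}

This exact value, and an approximation of $c$ which corresponds to
Proposition~\ref{prop:poly} at such primes $p$, appear in the remarks closing
\cite[\S4]{bhv}. Our contribution is the method of proof. We do not address
the complementary results on the quadratic family in \cite[\S5]{bhv}.

\section{Preliminaries}

This section collects two classical facts, with their proofs.

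\subsection{Cyclotomic polynomials}\label{sec:cyclo}

The polynomial $\Phi_n\in\Z[\lambda]$ is monic of degree $\varphi(n)$, where
$\varphi$ is Euler's function, and it is irreducible over $\Q$ (see
\cite[Chapter VI, \S3]{l}). Hence $\Z[\omega]\simeq\Z[\lambda]/(\Phi_n)$, and
$\omega$ may be sent by a ring homomorphism to any root of $\Phi_n$ in any
commutative ring.

The next lemma is a weak form of the Bang--Zsigmondy theorem \cite{z}, which
provides a prime factor $p\equiv 1\pmod n$ of $\Phi_n(d)$ whenever $d\geq2$,
$n\geq 3$ and $(d,n)\neq(2,6)$. A reader who grants that theorem may skip the
proof, whose ingredients come from the classical arguments (compare
\cite{bv}).

\begin{lemma}\label{lem:cyclo}
Assume $d\geq 2$ and $n\geq 2$. If $\Phi_n(d)$ divides $n$, then $d=2$ and
$n=6$.
\end{lemma}

\begin{proof}
Set $N:=\Phi_n(d)>0$. If $|\zeta|=1$, the inequality of arithmetic and
geometric means gives
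\[|d-\zeta|^2=(d-1)^2+d\,|1-\zeta|^2\geq 1+2|1-\zeta|^2\geq 3|1-\zeta|^{4/3}.\]
Multiply over the roots $\zeta$ of $\Phi_n$. Since $\Phi_n(1)$ is a nonzero
integer, we get $N\geq 3^{\varphi(n)/2}$.

Suppose that $N$ divides $n$. Let $p$ be a prime factor of $N$, let $q\neq p$
be a prime factor of $n$, and set $y:=d^{n/q}$. Then $N$, and hence $p$,
divides $(d^n-1)/(y-1)=1+y+\cdots+y^{q-1}$. So $y$ has order $q$ modulo $p$,
and $q<p$. Therefore $p$ is the largest prime factor of $n$. It follows that
$N$ is a prime power dividing $n$, whence
\[3^{\varphi(n)/2}\leq N\leq 2\varphi(N)\leq 2\varphi(n).\]
This forces $\varphi(n)\leq 3$, that is, $n\in\{2,3,4,6\}$. The corresponding
values of $N$ are $d+1$, $d^2+d+1$, $d^2+1$ and $d^2-d+1$. They exceed $n$,
except for $d=2$ and $n=6$.
\end{proof}

\subsection{Parabolic multiplicity}\label{sec:mult}

Let $F(z)=\omega z+\bigO(z^2)$, and suppose that
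$F^{\circ n}(z)=z+az^{m+1}+\bigO(z^{m+2})$ with $a\neq 0$ and $m\geq 1$.
Comparing the coefficients of $z^{m+1}$ in
$F^{\circ n}\circ F=F\circ F^{\circ n}$ yields $a\omega^{m+1}=a\omega$, so $n$
divides $m$. The integer $m/n$ is the parabolic multiplicity. This proves
\eqref{eq:c}, and also shows that
\begin{equation}\label{eq:gap}
c=0\quad\Longrightarrow\quad F^{\circ n}(z)=z+\bigO(z^{2n+1}).
\end{equation}

\section{The exponential family}

In this section, $F(z):=\omega z\e^{-z}$. Let $\Hur$ be the set of power
series all of whose derivatives at $0$, including the one of order $0$, belong
to $\Z[\omega]$. These are known as Hurwitz series. By the Leibniz rule,
$\Hur$ is a ring, and it is stable under differentiation. The following lemma
takes the place of the multinomial count in \cite[Proposition 3.4]{bhv}; the
choice of modulus comes from there and from \cite{bst}.

\begin{lemma}\label{lem:hurwitz}
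If $s\in\Hur$, then $u(z):=\exp\bigl(zs(z)\bigr)$ belongs to $\Hur$, and
\[\forall k\geq 1,\quad u^{(k)}(0)\equiv s(0)^k\pmod k.\]
\end{lemma}

\begin{proof}
We have $u(0)=1$. For $k\geq1$, the Leibniz rule applied to
$u=\sum_{r\geq 0}\frac{z^r}{r!}s^r$ gives
\[u^{(k)}(0)=\sum_{r=1}^{k}\binom kr (s^r)^{(k-r)}(0)
=s(0)^k+\sum_{r=1}^{k-1}r\binom kr\bigl(s^{r-1}s'\bigr)^{(k-r-1)}(0),\]
and $r\binom kr=k\binom{k-1}{r-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Write $F^{\circ j}(z)=zu_j(z)$ and set $s_j:=u_0+\cdots+u_{j-1}$, with
$s_0:=0$. Since $u_0=1$ and $u_{j+1}=\omega u_j\exp(-zu_j)$, we have
\[u_j=\omega^j\exp(-zs_j)\quad\text{and}\quad (1-\omega)s_j(0)=1-\omega^j.\]
By Lemma~\ref{lem:hurwitz} and induction, every $u_j$ belongs to $\Hur$. For
$j=n$, Equation~\eqref{eq:c} reads $\exp(-zs_n)=1+cz^n+\bigO(z^{n+1})$. Thus
$s_n=-cz^{n-1}+\bigO(z^n)$, and
\[b=s_n^{(n-1)}(0)=\sum_{j=0}^{n-1}u_j^{(n-1)}(0)\in\Z[\omega].\]
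Since $u_0=1$ and $u_1=\omega\e^{-z}$, this gives $b=1$ for $n\leq 2$. For
$n\geq 3$, Lemma~\ref{lem:hurwitz} with $k=n-1$ gives
\[(1-\omega)^{n-1}b\equiv\sum_{j=0}^{n-1}\omega^j(\omega^j-1)^{n-1}\pmod{n-1}.\]
The polynomial $x(x-1)^{n-1}$ is monic of degree $n$ and has no constant term,
so the sum of its values at the $n$-th roots of unity is $n$. Finally,
$n\equiv 1\pmod{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} for the exponential map]
If $n\geq 3$, then $\frac1{n-1}$ is not an algebraic integer, so
$1\not\equiv 0\pmod{n-1}$ in $\Z[\omega]$. Hence $b\neq0$ for every $n\geq 1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beta}]
Replacing $\omega$ by a Galois conjugate replaces $b$ by the corresponding
conjugate. So $\beta_n$ is the norm of the nonzero algebraic integer $b$ from
$\Q(\omega)$ to $\Q$. Assume $n\geq 3$. The norm of an element of
$1+(n-1)\Z[\omega]$ is the determinant of an integer matrix congruent to the
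identity modulo $n-1$. Therefore
\[\Phi_n(1)^{n-1}\beta_n\equiv 1\pmod{n-1}.\]
It remains to recall that $\Phi_n(1)=p$ if $n$ is a power of a prime $p$, and
$\Phi_n(1)=1$ otherwise.
\end{proof}

\section{Unicritical polynomials}

We now fix an integer $d\geq 2$ and set
\[F(z):=\frac{\omega}{d^2}\bigl(1-(1-dz)^d\bigr),\qquad
A:=\Z[\omega,1/d],\qquad t:=\frac{\omega}{d}-1\in A\setminus\{0\}.\]
Since $F\in A[z]$, we have $c\in A$. The change of variable $w=1-dz$
conjugates $F$ to
\[f(w):=w^d+t(w^d-1),\]
and transforms \eqref{eq:c} into
\begin{equation}\label{eq:cw}
f^{\circ n}(w)=w+\frac{c}{(-d)^n}(w-1)^{n+1}+\bigO\bigl((w-1)^{n+2}\bigr).
\end{equation}
Modulo $\Phi_n(d)$, the integer $d$ is a root of $\Phi_n$, and it is
invertible because $d^n\equiv 1$. By \S\ref{sec:cyclo}, there is a ring
homomorphism
\[\rho:A\to\Z/\Phi_n(d)\Z\quad\text{with}\quad\rho(\omega)=d,
\quad\text{so that}\quad\rho(t)=0.\]
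We first dispose of the two cases left out by Lemma~\ref{lem:cyclo}.

\subsection{The case $n=1$}\label{sec:n1}

The binomial formula gives $c=-\binom d2\neq 0$.

\subsection{The case $d=2$ and $n=6$}\label{sec:n6}

Here $\Phi_6(2)=3$, and $\rho$ sends $f$ to $w^2\in\F_3[w]$. If $c=0$, then
$(w-1)^{13}$ divides $f^{\circ 6}(w)-w$ in $A[w]$ by \eqref{eq:gap}. It then
divides the image of this polynomial in $\F_3[w]$, which is
\[w^{64}-w=w(w^7-1)^9.\]
But this image vanishes to order exactly $9$ at $w=1$. So $c\neq 0$.

\subsection{The iterates modulo $t^2$}

In this subsection, $d\geq2$ and $n\geq1$ are arbitrary.

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
In the ring $A[w,w^{-1}]$, for every $k\geq 0$,
\begin{equation}\label{eq:iter}
f^{\circ k}(w)\equiv w^{d^k}(1+tS_k)\pmod{t^2}\quad\text{with}\quad
S_k:=\sum_{j=1}^{k}d^{k-j}\bigl(1-w^{-d^j}\bigr).
\end{equation}
Indeed, this is clear for $k=0$, and if it holds for $k$, then
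\[f^{\circ(k+1)}(w)\equiv w^{d^{k+1}}(1+d\,tS_k)+t\bigl(w^{d^{k+1}}-1\bigr)
=w^{d^{k+1}}(1+tS_{k+1})\pmod{t^2}.\]

For $g\in A[w,w^{-1}]$, let $L(g)$ be the $(n+1)$-th derivative of
$x\mapsto g(\e^x)$ at $x=0$. Since $L(w^m)=m^{n+1}$ for all $m\in\Z$, the map
$L$ is $A$-linear with values in $A$. In particular, it preserves congruences
modulo $t^2$.

Set $D:=d^n$. We evaluate $L$ at $g:=w^{-D}f^{\circ n}(w)$ in two ways. By
\eqref{eq:cw},
\[g(\e^x)=\e^{(1-D)x}+\frac{(-1)^nc}{D}\,x^{n+1}+\bigO(x^{n+2}),
\quad\text{so}\quad L(g)=(1-D)^{n+1}+\frac{(-1)^n(n+1)!\,c}{D}.\]
By \eqref{eq:iter},
\[L(g)\equiv tL(S_n)=-t\sum_{j=1}^{n}d^{n-j}(-d^j)^{n+1}
=(-1)^n\,t\sum_{j=1}^{n}D^{j+1}\pmod{t^2}.\]
Now $d\equiv\omega\pmod t$, so $D\equiv\omega^n=1\pmod t$. Hence
$(1-D)^{n+1}\equiv 0\pmod{t^2}$, and comparing the two expressions gives
\[(n+1)!\,c\equiv t\sum_{j=1}^{n}D^{j+2}\equiv nt\pmod{t^2}.\qedhere\]
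\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{theo:main} for unicritical polynomials]
Suppose that $c=0$. By Proposition~\ref{prop:poly}, $nt\in t^2A$. As
$A\subset\C$ and $t\neq0$, it follows that $n\in tA$. Thus $\rho(n)=0$, which
means that $\Phi_n(d)$ divides $n$. By Lemma~\ref{lem:cyclo}, either $n=1$ or
$(d,n)=(2,6)$. These cases were excluded in \S\ref{sec:n1} and
\S\ref{sec:n6}.
\end{proof}

\subsection{The $p$-adic norm of $c$}

\begin{proof}[Proof of Corollary~\ref{cor:padic}]
Since $n$ divides $p-1$, we have $p>n$, and $d$ is a simple root of
$\lambda^n-1$ modulo $p$. By Hensel's lemma, there is a unique $\xi\in\Q_p$
with $\xi^n=1$ and $|\xi-d|_p<1$. The reduction of $\xi$ has order $n$, so
$\Phi_n(\xi)=0$. Moreover, $(d^n-\xi^n)/(d-\xi)\equiv nd^{n-1}\pmod p$ is a
unit of $\Z_p$, whence $|\xi-d|_p=|d^n-1|_p$.

Transport Equation~\eqref{eq:c} and Proposition~\ref{prop:poly} by the
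homomorphism $A\to\Z_p$ which sends $\omega$ to $\xi$, keeping the letters $c$
and $t$ for their images. We have $|t|_p=|d^n-1|_p\in(0,1)$ and $|n|_p=1$, so
\[|(n+1)!\,c|_p=|nt|_p=|d^n-1|_p.\]
The result follows because $|n!|_p=1$.
\end{proof}

\end{document}
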